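\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\PR}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\jq}{j^{\rm qt}}
\newcommand{\Cl}{{\sf Cl}}
\newcommand{\Nm}{{\sf N}}
\newcommand{\Tr}{{\sf Tr}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{nntheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title[Quantum Modular Invariant and Ring Class Fields]{The Quantum Modular Invariant of an Arbitrary Real Quadratic Irrational and Ring Class Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k=\F_q(T)$ and let $\jq:k_\infty\multimap k_\infty\cup\{\infty\}$ be the quantum modular invariant. Demangos and Gendron used the product of its values at a quadratic unit to generate a class field. We treat every real quadratic irrational $f$, in every characteristic. If $\OO$ is the order of $f$, the values of $\jq(f)$ are integral over $\F_q[T]$, their number is the regulator of $\OO$, and their sum generates the ring class field $H_\OO$, even over $k$. Their product generates $H_\OO$ whenever $q\geq 7$, and for all but finitely many orders when $q\leq 5$. Conversely, an irrational $f$ for which $\jq(f)$ is finite is quadratic.
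\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper shows that the quantum modular invariant generates the ring class field of every order in every real quadratic extension of $\F_q(T)$, and in particular the Hilbert class field of every such extension.

The model is the theory of Complex Multiplication. If $\mu$ is any imaginary quadratic number, then $j(\mu)$ is an algebraic integer which generates, over $\Q(\mu)$, the ring class field of the order of $\Z+\Z\mu$. Gekeler \cite{Gek} proved the counterpart for Drinfeld modules of rank 2. Manin's Real Multiplication program \cite{Man} asks for a similar theory for real quadratic irrationals. A candidate for the role of $j$, multivalued and defined by diophantine approximation, was proposed by Casta\~no-Bernard and Gendron \cite{CG} and carried to positive characteristic by Demangos and Gendron \cite{DGI}, \cite{DGII}.

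Let $A=\F_q[T]$, $k=\F_q(T)$ and $k_\infty=\F_q((1/T))$. For $f\in k_\infty-k$, the set $\jq(f)$ consists of the limit points, as $\varepsilon\to0$, of the $j$-invariants of the $\F_q$-vector spaces
\[ \{\lambda\in A:\ \|\lambda f\|<\varepsilon\}, \]
where $\|\cdot\|$ is the distance to $A$. It is finite when $f$ is quadratic \cite{DGII}. The main theorem of \cite{DGIII} states that if $f$ is a fundamental unit of $K=k(f)$, then the product $\Nm(\jq(f))$ of its elements generates over $K$ the Hilbert class field of the integral closure $\OO_K$ of $A$. In \cite{DGVI} this is extended to orders $\F_q[T,f,f^{-1}]$, where $f$ is again a unit. These orders are used in \cite{DGIV} to study ray class fields.

Orders generated by a unit are rare. For odd $q$ their discriminants have the form $a^2+4b$ with $b\in\F_q^\times$, and this accounts for a proportion at most $q^{-g}$ of the monic squarefree discriminants of degree $2g+2$. The equality $\OO_K=A[f]$ used in \cite{DGIII} is therefore a real restriction on $K$, and it cannot be dropped from the theorem stated there (Note \ref{unitnote}).

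We now describe our results. Let $f\in k_\infty$ be any quadratic irrational, $K=k(f)$, and let $x\mapsto x'$ be the conjugation of $K/k$. Put
\[ \OO=\{x\in K:\ x(A+Af)\subset A+Af\},\qquad R=\{x\in\OO:\ |x'|\leq1\}. \]
The \emph{genus} $g$ of $\OO$ is defined by requiring its discriminant to have degree $2g+2$. The \emph{regulator} $r$ is the least positive degree of a unit of $\OO$. Let $H_\OO\subset H_R$ be the ring class fields of $\OO$ and $R$, and let $\Tr(\jq(f))$ be the sum of the elements of $\jq(f)$.

\begin{nntheo}
Let $q$ be any prime power and $f\in k_\infty$ any quadratic irrational.
\begin{enumerate}
\item $\jq(f)$ has exactly $r$ elements. They are integral over $A$, they form one orbit of ${\rm Gal}(H_R/H_\OO)$, and each generates $H_R$ over $k$.
\item $H_\OO=k\big(\Tr(\jq(f))\big)$.
\item $H_\OO=k\big(\Nm(\jq(f))\big)$, provided that at least one of the following holds:
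\[ {\rm (a)}\ q\geq7,\qquad {\rm (b)}\ g\geq1200,\qquad {\rm (c)}\ r\leq\max\{qg,1\}. \]
In cases {\rm (a)} and {\rm (b)} the conjugates of $\Nm(\jq(f))$ over $K$ are multiplicatively independent.
\end{enumerate}
\end{nntheo}

Choosing $f$ with $\OO_K=A[f]$, which is always possible, gives the Hilbert class field of $\OO_K$. Condition (c) holds whenever $f$ is a unit, so (3) contains the cases considered in \cite{DGIII} and \cite{DGVI}. Statements (1) and (2) have no exceptions. Statement (3) leaves out finitely many pairs $(q,\OO)$, all with $q\leq5$ and $g<1200$. We expect it to hold for these as well, but we have not proved this. The range of $f$ cannot be enlarged: an irrational $f$ with $\jq(f)$ finite is quadratic (Theorem \ref{lagrange}).

The proof starts from a product formula for the discriminant in the denominator of $j$. It yields the exact absolute value of every approximant of $\jq(f)$ in terms of the continued fraction of $f$ (\S\ref{sec1}). For quadratic $f$ one conjugate turns out to be larger than all the others, which gives the generation statements in (1) and (2). The product is harder, since $r$ can be exponentially large in $g$ and then a single large factor does not control it. We show in \S\ref{sec2} that
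\[ \deg \Nm(\jq(f))=r+\frac{q(q+1)}{q-1}\sum_\gb\big(q^{g+1-\deg\gb}-1\big), \]
where $\gb$ runs over the reduced ideals in the class of $A+Af$. In \S\ref{sec3} we use the Riemann hypothesis for curves to prove that, under (a) or (b), every Fourier coefficient of this function on the class group is positive. The class fields are generated in \S\ref{sec4}, and the converse is proved in \S\ref{sec5}.

The relation to earlier work is as follows.
\begin{itemize}
\item From \cite{DGIII} we take the idea of rescaling the spaces of approximations so that they converge to ideals of a rank 1 ring, and of then applying Hayes' theory \cite{Hayes}. Generation of $H_R$ over $K$ by the $j$-invariant of an ideal is the subject of \cite{DGV} for maximal orders and of \cite{DGVI} in general. We do not use the absolute value estimates of \cite{DGIII}, which need a correction (Note \ref{errnote}).
\item Proving that a norm generates a class field through the nonvanishing of character sums goes back to Ramachandra \cite{Ram}. The link between sums over a period of a continued fraction and $L$-values is familiar from Zagier \cite{Zag}. Our sums are not $L$-values, so their nonvanishing needs a separate argument.
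\end{itemize}

\section{The Quantum Discriminant}\label{sec1}

Write $|x|=q^{\deg x}$ for the absolute value on $k_\infty$ and on the completion ${\bf C}_\infty$ of its algebraic closure. Let $\tau(z)=z^q$, and put
\[ [i]=T^{q^i}-T,\qquad \kappa(m)=q+q^2+\dots+q^m,\qquad \kappa(0)=0. \]
Let $\Lambda\subset{\bf C}_\infty$ be a nonzero $\F_q$-subspace which is \emph{discrete}, meaning that it meets each ball in a finite set. Its exponential and Eisenstein series are
\[ e_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}\Big(1-\frac z\lambda\Big)=z+c_1z^q+c_2z^{q^2}+\cdots,\qquad E_m=\sum_{0\neq\lambda\in\Lambda}\lambda^{-m}. \]
As in \cite{Gek}, \cite{DGIII}, set
\[ G(\Lambda)=[1]E_{q-1},\qquad \Delta(\Lambda)=[2]E_{q^2-1}+[1]^qE_{q-1}^{q+1},\qquad j(\Lambda)=\frac{G(\Lambda)^{q+1}}{\Delta(\Lambda)}. \]
The value $j(\Lambda)$ is unchanged by rescaling $\Lambda$. Expanding $1/e_\Lambda(z)=\sum(z-\lambda)^{-1}$ gives $c_1=E_{q-1}$ and $c_2=E_{q^2-1}+E_{q-1}^{q+1}$. Hence
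\begin{equation}\label{formal}
e_\Lambda(Tz)\equiv Te_\Lambda(z)+G(\Lambda)e_\Lambda(z)^q+\Delta(\Lambda)e_\Lambda(z)^{q^2}\mod z^{q^3}.
\end{equation}
If $\Lambda\subset k_\infty$, its shortest nonzero vectors are the $\F_q^\times$-multiples of a single vector $\lambda_0$, so
\begin{equation}\label{sizeG}
|G(\Lambda)|=q^q\,|\lambda_0|^{1-q}.
\end{equation}

The spaces we need are not stable under $T$, but they are stable up to one dimension. This is enough for a product formula, comparable to Gekeler's in rank 2 \cite{Gek2}.

\begin{lemm}\label{product}
Let $\Lambda=\Lambda^\flat\oplus\F_q\lambda$ be discrete, and suppose that $T\Lambda^\flat$ is a subspace of codimension $2$ in $\Lambda$. Put $\omega=e_{\Lambda^\flat}(\lambda)$. Then $e_\Lambda=(1-\omega^{1-q}\tau)e_{\Lambda^\flat}$ and $e_\Lambda(Tz)=\psi(e_{\Lambda^\flat}(z))$, where
\[ \psi=(T+G(\Lambda)\tau)(1-\omega^{1-q}\tau)+\Delta(\Lambda)\tau^2. \]
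In particular
\[ \Delta(\Lambda)=e_\Lambda(T\lambda)/\omega^{q^2}. \]
\end{lemm}

\begin{proof}
The two sides of the first identity have the same zeros and the same derivative. Likewise $e_\Lambda(Tz)$ has zero set $T^{-1}\Lambda$, which contains $\Lambda^\flat$ with codimension 2. So $e_\Lambda(Tz)=\psi(e_{\Lambda^\flat}(z))$ for some $\psi\in{\bf C}_\infty\{\tau\}$ of degree 2. By (\ref{formal}),
\[ \psi\equiv(T+G\tau+\Delta\tau^2)(1-\omega^{1-q}\tau)\mod\tau^3, \]
and this determines $\psi$. Finally take $z=\lambda$ and note that $1-\omega^{1-q}\tau$ kills $\omega$.
\end{proof}

Now fix $f\in k_\infty-k$, not necessarily quadratic. For $n\geq1$ put
\[ \Lambda_n=\{\lambda\in A:\ \|\lambda f\|\leq q^{-n}\}, \]
and write $e_n,G_n,\Delta_n,j_n$ for the quantities attached to $\Lambda_n$. By definition $\jq(f)$ is the set of limit points of the sequence $(j_n)$ in $k_\infty\cup\{\infty\}$.

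Let $f=[a_0;a_1,a_2,\dots]$ have convergents $P_i/Q_i$, and put
\[ d_i=\deg a_i\geq 1\quad(i\geq1),\qquad D_i=\deg Q_i=d_1+\dots+d_i. \]
We use two standard facts \cite{Sch}. First, $|Q_if-P_i|=q^{-D_{i+1}}$. Second, if $P,Q\in A$ are coprime, $Q\neq0$ and $|Q|\,|Qf-P|<1$, then $P/Q$ is a convergent (Legendre's criterion).

Every $n\geq1$ can be written uniquely as
\begin{equation}\label{index}
n=D_{i+1}-m,\qquad i\geq0,\quad 0\leq m<d_{i+1}.
\end{equation}
Then $\|T^mQ_if\|=q^{-n}$. Let $\lambda_n$ be the $\F_q^\times$-multiple of $T^mQ_i$ for which the fractional part of $\lambda_nf$ has leading term $T^{-n}$. There is exactly one $\lambda_n$ of each degree, so they form a basis of $A$. Their errors are distinct, so, as in \cite{DGII},
\[ \Lambda_n={\rm span}_{\F_q}(\lambda_n,\lambda_{n+1},\dots). \]
Define $\omega_n=e_{n+1}(\lambda_n)\neq0$.

\begin{prop}\label{degprop}
For $n\geq2$ we have $\Delta_n=\omega_{n-1}/\omega_n^{q^2}$. In the notation {\rm (\ref{index})},
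\begin{equation}\label{degomega}
\deg\omega_n=D_i+\kappa(m),
\end{equation}
and for $i\geq1$,
\begin{equation}\label{degj}
\deg j_n=\begin{cases} q^{m+2}&\text{if } m<d_{i+1}-1,\\ \kappa(d_{i+1}+1)+d_i&\text{if } m=d_{i+1}-1.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
We have $T\Lambda_{n+1}\subset\Lambda_n$, and these spaces have codimensions $n+1$ and $n-1$ in $A$. So Lemma \ref{product} applies to $\Lambda_n=\Lambda_{n+1}\oplus\F_q\lambda_n$. Our normalization gives $T\lambda_n\equiv\lambda_{n-1}$ modulo $\Lambda_n$. Hence $e_n(T\lambda_n)=\omega_{n-1}$, and the first formula follows.

No element of $\Lambda_{n+1}$ has the same degree as $\lambda_n$. Those of larger degree contribute factors of absolute value 1 to $e_{n+1}(\lambda_n)$. Those of smaller degree are the $bQ_i$ with $\deg b<m$. Therefore
\[ \deg\omega_n=D_i+m+\sum_{l=0}^{m-1}(q-1)q^l(m-l)=D_i+\kappa(m). \]
The shortest vector of $\Lambda_n$ is $Q_i$, so $\deg G_n=q-(q-1)D_i$ by (\ref{sizeG}). Thus
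\[ \deg j_n=(q+1)\deg G_n+q^2\deg\omega_n-\deg\omega_{n-1}=D_i+\kappa(m+2)-\deg\omega_{n-1}. \]
By (\ref{degomega}), $\deg\omega_{n-1}$ equals $D_i+\kappa(m+1)$ if $m<d_{i+1}-1$, and equals $D_{i-1}$ otherwise.
\end{proof}

\begin{note}\label{errnote}
Formula (\ref{degj}) disagrees with Theorem 1 of the arXiv version of \cite{DGIII}, according to which $\deg j_n\in\{q^2,q^2+q-1\}$, and with the value of $|\Delta^{\mathfrak c}|$ computed in \S3 there. That computation discards the term $-T^{q^2+1}\sum_c(c+\alpha_1)^{1-q}$, which for $|\alpha_1|=q$ is as large as the term retained.

Here is an independent check. If $f^2=Tf+1$ and $|f|>1$, then $\jq(f)=\{j(\F_q[f])\}$. The Carlitz relation $c_2/c_1^{q+1}=(f^q-f)/(f^{q^2}-f)$ together with $T=f-1/f$ gives
\[ j(\F_q[f])=-(f^{q+1}+1)^{q+1}/f^q. \]
This has degree $q^2+q+1$, as (\ref{degj}) predicts.
\end{note}

\section{The Quantum $j$-Invariant of a Quadratic Irrational}\label{sec2}

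In this section and the next two, $f\in k_\infty$ is quadratic, and $K,\OO,R,g,r$ are as in the Introduction. Since $k_\infty/k$ is separable, so is $K/k$. The absolute values $|x|$ and $|x'|$ define the two places $\infty_1$ and $\infty_2$ of $K$ over $\infty$. Fix a fundamental unit $\eta$ of $\OO$ with $\deg\eta=r$, so that $\OO^\times=\F_q^\times\eta^\Z$ and $\deg\eta'=-r$.

As for any quadratic order, $A+Af$ is an invertible $\OO$-ideal. We denote its class by $C_f\in\Cl_\OO$. Every class is of the form $C_f$, and conjugation acts on $\Cl_\OO$ by inversion.

Write $\OO=A[\theta]$. After subtracting a polynomial we may assume $|\theta'|<1$. Then $|\theta|=q^{g+1}$, and $|\theta\theta'|\geq1$ shows that $g\geq0$. Gluing ${\rm Spec}\,\OO$ to ${\rm Spec}\,\F_q[1/T][\theta/T^{g+1}]$ gives an integral projective curve $Y$ with a flat map $Y\to\PR^1$ of degree 2. The fibre over $\infty$ consists of the two smooth rational points $\infty_1,\infty_2$. The curve $Y$ has arithmetic genus $g$, and its dualizing sheaf is that of the divisor $(g-1)(\infty_1+\infty_2)$.

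We have ${\rm Spec}\,R=Y-\{\infty_1\}$. Thus $R$ is an order in the ring of functions regular away from $\infty_1$, and $\infty_2$ corresponds to the invertible prime $\gp=\{x\in\OO:|x'|<1\}$. Restricting line bundles gives an exact sequence
\[ 1\longrightarrow Z=\langle[\gp]\rangle\longrightarrow\Cl_R\longrightarrow\Cl_\OO\longrightarrow1. \]
The group $Z$ has order $r$, because $\gp^m$ is principal exactly when $\OO$ has a unit of degree $m$. If $I$ is an invertible $\OO$-ideal, the classes above $[I]$ are those of the invertible $R$-ideals
\[ I_n=\{x\in I:\ |x'|\leq q^{-n}\}=\gp^nI_0,\qquad n \bmod r. \]
Each $I_n$ is discrete in $k_\infty$, and $j(I_n)$ depends only on its class.

For an invertible ideal $\gb\subset\OO$ put $\deg\gb=\dim_{\F_q}\OO/\gb$. Call $\gb$ \emph{primitive} if it is not divisible by a nonconstant element of $A$, and \emph{reduced} if moreover $\deg\gb\leq g$. For reduced $\gb$ put
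\[ d(\gb)=g+1-\deg\gb\in\{1,\dots,g+1\}. \]
The value $g+1$ occurs only for $\gb=\OO$. The next lemma is the classical reduction theory, in the form we need.

\begin{lemm}\label{reduced}
There is $\ell\geq1$ such that $D_{i+\ell}=D_i+r$ for all large $i$. Any $\ell$ consecutive large indices $i$ correspond bijectively to the reduced ideals $\gb_i$ of the class $C_f$, in such a way that $d_{i+1}=d(\gb_i)$. In particular $\sum d(\gb)=r$, the sum being over the reduced ideals of any one class.
\end{lemm}

\begin{proof}
Let $I=A+Af'$. Comparing discriminants shows that its norm has absolute value $|f-f'|q^{-g-1}$. The integral ideals in $C_f$ are the $xI^{-1}$ with $0\neq x=Qf'-P\in I$. Here $x$ is determined up to $\OO^\times$, and $xI^{-1}$ is primitive exactly when $P$ and $Q$ are coprime. If $|x'|<|x|$, then $|x|=|x-x'|=|Q|\,|f-f'|$, and so
\[ \deg(xI^{-1})=g+1+\deg Q+\deg(Qf-P). \]
For $i$ large this applies to $x_i=Q_if'-P_i$. Hence $\gb_i=x_iI^{-1}$ is reduced, $d(\gb_i)=d_{i+1}$, and $\deg x_i=D_i+\deg(f-f')$.

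Conversely, suppose $xI^{-1}$ is reduced. Then $|xx'|$ is bounded, so $|x'|<|x|$ once $|x|$ is large, and Legendre's criterion gives $x\in\F_q^\times x_i$ for some $i$. It follows that multiplication by $\eta$ shifts the large indices $i$ by a constant $\ell$, with $D_{i+\ell}=D_i+r$. Finally, each $\OO^\times$-orbit contains, up to $\F_q^\times$, exactly one element whose degree lies in a given set of $r$ consecutive integers. This gives the bijection.
\end{proof}

\begin{theo}\label{values}
Let $I=A+Af'$. For each $n\geq1$, the sequence $j_{n+Nr}$ converges to $j(I_n)\in k_\infty^\times$ as $N\to\infty$. Consequently
\[ \jq(f)=\{j(\ga):\ [\ga]\in\Cl_R\text{ lies above }C_f^{-1}\}. \]
\end{theo}

\begin{proof}
An element $x=\lambda f'-\mu$ of $I$ lies in $I_n$ exactly when $\lambda\in\Lambda_n$ and $\mu$ is the polynomial part of $\lambda f$. Hence $(f'-f)\Lambda_n=\{x-x':x\in I_n\}$. Since $I_{n+Nr}=\eta^NI_n$, we obtain
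\[ \eta^{-N}(f'-f)\Lambda_{n+Nr}=\{x-(\eta'/\eta)^Nx':\ x\in I_n\}. \]
On the right, each element of the discrete space $I_n$ has been moved by at most $q^{-2Nr}$. So the Eisenstein series of these spaces converge to those of $I_n$. As $G(I_n)\neq0$ by (\ref{sizeG}), we get $1/j_{n+Nr}\to1/j(I_n)$. By Lemma \ref{reduced} and (\ref{degj}), the degrees of the $j_{n+Nr}$ are bounded above and below, so the limit is finite and nonzero.
\end{proof}

For $C\in\Cl_\OO$, let $\Nm(C)$ and $\Tr(C)$ be the product and the sum of the $j(\ga)$ over the $r$ classes $[\ga]\in\Cl_R$ above $C^{-1}$.

\begin{coro}\label{degrees}
\leavevmode
\begin{enumerate}
\item Every $[\ga]\in\Cl_R$ satisfies $\deg j(\ga)\geq q^2$, and exactly one class satisfies $\deg j(\ga)>\kappa(g+2)$.
\item For every $C\in\Cl_\OO$,
\[ \deg\Nm(C)=r+(q+1)\sum_{\gb\in C\ {\rm reduced}}\kappa(d(\gb)). \]
\end{enumerate}
\end{coro}

\begin{proof}
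Choose $f$ with $C_f=C$. By Theorem \ref{values}, the degrees of the $r$ values above $C^{-1}$ are the numbers (\ref{degj}) for $D_i<n\leq D_{i+1}$, where $i$ runs through $\ell$ consecutive large indices. All of them are at least $q^2$.

The ideal $\gb_i=\OO$ with $m=g$ gives the degree $\kappa(g+2)+d_i$. This occurs once when $C$ is trivial, and not at all otherwise. Every other degree is at most $\kappa(g+1)+g+1<\kappa(g+2)$. This proves (1).

With $d=d_{i+1}$, the block $D_i<n\leq D_{i+1}$ contributes
\[ (q^2+\dots+q^{d})+\kappa(d+1)+d_i=(q+1)\kappa(d)+d_i. \]
Summing over $i$ and using Lemma \ref{reduced} gives (2).
\end{proof}

\section{Positivity}\label{sec3}

Let $\chi$ be a nontrivial complex character of $\Cl_\OO$. If $g=0$ then $\OO$ is the only reduced ideal and $\Cl_\OO$ is trivial, so here $g\geq1$. Corollary \ref{degrees} gives
\begin{equation}\label{fourier}
\sum_C\chi(C)\deg\Nm(C)=q(q+1)S(\chi),\qquad S(\chi):=\sum_{\gb\ {\rm reduced}}\chi(\gb)\frac{q^{d(\gb)}-1}{q-1}.
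\end{equation}
The aim of this section is the following result.

\begin{theo}\label{positive}
If $q\geq7$ or $g\geq1200$, then $S(\chi)>0$ for every nontrivial $\chi$.
\end{theo}

Throughout the section we write
\[ n=g-1,\qquad \rho=q^{-1/2},\qquad x_0=\rho+\rho^{-1},\qquad \gamma=\frac{q-1}{\sqrt q}=\sqrt{x_0^2-4}. \]
Regard $\chi$ as a character of ${\rm Pic}(Y)$ which is trivial on $\infty_1$ and $\infty_2$. Define
\[ L(u)=\sum_m p_mu^m=\sum_E\chi(E)u^{\deg E}=\frac1{(1-u)^2}\sum_{\gb}\chi(\gb)u^{\deg\gb}. \]
Here $E$ runs over the effective Cartier divisors of $Y$, and $\gb$ over the invertible ideals contained in $\OO$. For a nonmaximal order the Euler factors at the conductor need some care. Related computations are in \cite{Kan} for the trivial character and in \cite{KM} for genus characters.

\begin{lemm}\label{Llemma}
We have $L(u)=\prod_{i=1}^n(1-\sqrt q\,t_iu+qu^2)$, with $t_i\in[-2,2]$ and $\sum t_i\leq2\gamma$. Moreover, if $|u|=\sigma/q$ with $0<\sigma<1$, then
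\begin{equation}\label{eulerbound}
(1-\sigma)^2\leq|(1-u)^2L(u)|\leq(1-\sigma)^{-2}.
\end{equation}
\end{lemm}

\begin{proof}
Since $\infty_1$ has degree 1, $\chi$ is nontrivial on ${\rm Pic}^0(Y)$. Since $Y$ is integral, it follows that for all $m\in\Z$
\[ p_m=\frac1{q-1}\sum_{\deg\mathcal L=m}\chi(\mathcal L)\,q^{h^0(\mathcal L)}. \]
Conjugation of $K/k$ shows that $p_m$ is real. The character $\chi$ is trivial on the dualizing sheaf, so Riemann--Roch gives $p_m=q^{m-n}p_{2n-m}$. Hence $L$ has the stated factorization with complex $t_i$. To see that $t_i\in[-2,2]$, it suffices to show that $L$ has no zero in $|u|<\rho$.

Write $(1-u)^2L(u)=\prod Z_\wp$, the product being over the primes $\wp$ of $A$. View $\chi$ as a Hecke character of $K$. It is trivial on each $k_\wp^\times$. Fix $\wp$, and put
\[ U=u^{\deg\wp},\qquad z=|\wp|^{1/2}U,\qquad \OO_i=A_\wp+\wp^i(\OO_K\otimes A_\wp). \]
Let $\OO\otimes A_\wp=\OO_e$, and let $e_0\leq e$ be minimal such that $\chi$ is trivial on $\OO_{e_0}^\times$. For $i\geq e_0$ let $Z_i$ be the sum of $\chi(x)U^{v_\wp(xx')}$ over the nonzero divisors $x\in\OO_i$ modulo $\OO_i^\times$. Thus $Z_\wp=Z_e$.

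For $i\geq1$ the nonunits of $\OO_i$ form the set $\wp\OO_{i-1}$, which is stable under $\OO_{i-1}^\times$. Hence $Z_{e_0}=1$ if $e_0\geq1$, and
\begin{equation}\label{recursion}
Z_i=1+[\OO_{i-1}^\times:\OO_i^\times]\,U^2Z_{i-1}\qquad(i>e_0).
\end{equation}
In all cases $Z_{e_0}=1/h(z)$ is the Euler factor at $\wp$ of the Hecke $L$-function of $\chi$. If $e_0\geq1$ then $h=1$. If $e_0=0$ then $h=1-\alpha z+\beta z^2$, where $\alpha$ is real and $|\wp|\beta=1,0,-1$ according as $\wp$ is split, ramified or inert. In the latter case the zeros of $h$ lie on $|U|=1$.

The index in (\ref{recursion}) is $|\wp|$ for $i\geq2$, and $|\wp|(1-\beta)$ for $i=1$. In particular $Z_1=(1-\alpha z+z^2)/h$ when $e_0=0$. By induction, whenever $e>e_0$,
\begin{equation}\label{blaschke}
Z_\wp=\frac{1-z^{2(e-e_0)}B(z)}{1-z^2},\qquad B(z)=\frac{z^2h(1/z)}{h(z)}.
\end{equation}
The function $B$ is holomorphic on $|z|\leq1$ and has modulus 1 on the boundary, so $|B|\leq1$ on the disc. Therefore $hZ_\wp$, which is a polynomial by (\ref{recursion}), has no zero in $|z|<1$, that is, in $|u|<\rho$. Now $L$ is the product of finitely many such polynomials and the Hecke $L$-function of $\chi$. The latter has all its zeros on $|u|=\rho$, by Weil's theorem \cite[Chapter 9]{Ros}. Hence $t_i\in[-2,2]$.

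There are at most $2q$ ideals of degree 1 in $\OO$. So $-\sqrt q\sum t_i=p_1\geq2-2q$, which says that $\sum t_i\leq2\gamma$.

Finally let $|u|=\sigma/q$, so that $|z|^2\leq|U|<1$. Both $1/h$ and (\ref{blaschke}) then have modulus between $(1-|U|)^2$ and $(1-|U|)^{-2}$. Since $\prod_\wp(1-|U|)=1-\sigma$, we obtain (\ref{eulerbound}).
\end{proof}

Put $W(x)=\prod_{i=1}^n(x-t_i)$. Then
\[ L(\rho\zeta)=\zeta^nW(\zeta+\zeta^{-1}),\qquad W(x_0)>0. \]
Let $\nu$ be the image on $[-2,2]$, under $x=2\cos\vartheta$, of the measure
\[ \frac{\sin^2\vartheta}{\pi\,|1-\rho e^{i\vartheta}|^2}\,d\vartheta,\qquad 0\leq\vartheta\leq2\pi. \]
The expansion $|1-\rho e^{i\vartheta}|^{-2}=\sum_{m\geq0}\rho^m\sin((m+1)\vartheta)/\sin\vartheta$ gives
\begin{equation}\label{moments}
\int d\nu=1,\qquad\int x\,d\nu=\rho,\qquad\int x^2\,d\nu=1+\rho^2.
\end{equation}

\begin{lemm}\label{integral}
$\displaystyle S(\chi)=q^{n/2}\,\frac{q-1}q\Big((q-1)W(x_0)+\int W\,d\nu\Big)$.
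\end{lemm}

\begin{proof}
Each invertible ideal in $\OO$ is uniquely a monic polynomial times a primitive ideal. So the primitive ideals have generating series $(1-u)^2(1-qu^2)L(u)$. Dividing by $(1-u)(1-qu)$, we see that $S(\chi)$ is the coefficient of $u^{n+1}$ in
\[ L(u)\,\frac{(1-u)(1-qu^2)}{1-qu}. \]
Apply Cauchy's formula, and move the contour from a small circle to $|u|=\rho$. The pole at $u=1/q$ contributes
\[ q^{n-1}(q-1)^2L(1/q)=q^{n/2-1}(q-1)^2W(x_0). \]
With $u=\rho\zeta$ and $\zeta=e^{i\vartheta}$, the circle contributes
\[ \frac{q^{n/2}}{2\pi}\int_0^{2\pi}W(2\cos\vartheta)\,\frac{(1-\rho\zeta)(\zeta^{-1}-\zeta)}{\rho-\zeta}\,d\vartheta. \]
The fraction has real part $2(1-\rho^2)\sin^2\vartheta/|1-\rho\zeta|^2$, and its imaginary part is odd in $\vartheta$.
\end{proof}

Theorem \ref{positive} is thus reduced to the inequality
\begin{equation}\label{goal}
\int\frac{|W(x)|}{W(x_0)}\,d\nu<q-1.
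\end{equation}
The following bound for a single factor of $W$ leads to an estimate that does not depend on $n$.

\begin{lemm}\label{onefactor}
Suppose $q\geq7$, and put $\mu(x)=\max\{1,(2-x)/(x_0-2)\}$. Then for all $x,t\in[-2,2]$,
\[ \frac{|x-t|}{x_0-t}\leq\mu(x)^{t/2}. \]
\end{lemm}

\begin{proof}
We have $x_0>3$, so $1\leq\mu\leq4$. If $t\leq x$, the left side is at most $(x+2)/(x_0+2)$. Since $4-x^2\leq x_0^2-4$, this is at most $\mu^{-1}\leq\mu^{t/2}$.

Now let $t>x$, and put $\varphi(t)=(t-x)/(x_0-t)$, an increasing function. If $t\leq0$, then
\[ \varphi(t)\leq(2+t)/3\leq2^t\leq\mu^{t/2}. \]
If $t>0$ and $\varphi(t)\leq1$, there is nothing to prove. Otherwise $t\in[t_*,2]$, where $t_*=(x+x_0)/2>0$. On this interval $\log\varphi$ is convex. The inequality $\log\varphi(t)\leq\frac t2\log\mu$ holds at both endpoints, since $\varphi(t_*)=1$ and $\varphi(2)=\mu$. So it holds throughout.
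\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose first that $q\geq7$. Lemmas \ref{Llemma} and \ref{onefactor} give
\[ |W(x)|/W(x_0)\leq\mu(x)^{\frac12\sum t_i}\leq\mu(x)^\gamma. \]
If $x_0\geq6$, then $\mu=1$ and (\ref{goal}) follows. Otherwise let $\mu_0=4/(x_0-2)>1$ and $v=(2-x)^2/16\in[0,1]$. As $\gamma>2$, the function $\mu(x)^\gamma=\max\{1,\mu_0^\gamma v^{\gamma/2}\}$ is convex in $v$, so it is at most $1+(\mu_0^\gamma-1)v$.

As a function of $x_0$, the quantity $\gamma\log\mu_0$ has derivative $(x_0\log\mu_0-x_0-2)/\gamma$. This is negative on $[3,6]$: use $\mu_0\leq4$ for $x_0\leq4$, and $\mu_0\leq2$ for $x_0\geq4$. Hence $\mu_0^\gamma$ is largest at $q=7$, where it is less than $3.91^{2.27}<22.5$. By (\ref{moments}),
\[ \int\frac{|W(x)|}{W(x_0)}\,d\nu\leq1+\frac{21.5}{16}\,(5-4\rho+\rho^2). \]
The factor $5-4\rho+\rho^2$ is less than $3.7$ for $q=7$, less than $4$ for $q=8$, and less than $5$ for $q\geq9$. So the right side is less than $6$, $7$ and $8$ respectively, and (\ref{goal}) holds.

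Now let $q$ be arbitrary and $n\geq1199$. Put $\sigma=0.999$ and $s=\sigma\rho$. For $|w|=1$ we have
\[ |1-w|\leq\frac2{1+s}\,|1-sw|,\qquad |1-sw|\leq\frac{1-s}{1-\rho}\,|1-\rho w|. \]
The first inequality follows from $|1-sw|^2=(1-s)^2+s|1-w|^2$, and the second from the triangle inequality. Apply them to the $2n$ factors of $L(\rho\xi)=\prod(1-\xi w_l)$, where $|w_l|=1$. Since $|W(2\cos\vartheta)|=|L(\rho e^{i\vartheta})|$ and $W(x_0)=\rho^{-n}L(\rho^2)$, we get
\[ \frac{|W(2\cos\vartheta)|}{W(x_0)}\leq b^n\,\frac{|L(\sigma e^{i\vartheta}/q)|}{L(\sigma/q)},\qquad b=\frac{4\rho}{(1+s)^2}\Big(\frac{1-s}{1-\rho}\Big)^2. \]
By (\ref{eulerbound}) the quotient of $L$-values is at most $(1-\sigma)^{-4}=10^{12}$. The number $b$ increases with $\rho$, and $b<0.977$ at $\rho=2^{-1/2}$. As $0.977^{1199}<10^{-12}$, we conclude that $|W|<W(x_0)$ on $[-2,2]$. This gives (\ref{goal}).
\end{proof}

\section{Generation of the Ring Class Field}\label{sec4}

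The ring class field $H_R$ is the abelian extension of $K$, split completely at $\infty_1$, for which reciprocity gives an isomorphism $\Cl_R\cong{\rm Gal}(H_R/K)$, $[\gb]\mapsto\sigma_\gb$. The ring class field $H_\OO$ is the fixed field of $Z$, and its Galois group over $K$ is $\Cl_\OO$. For $\OO=\OO_K$ it is the Hilbert class field, that is, the maximal unramified abelian extension of $K$ split completely at $\infty_1$ and $\infty_2$.

A lattice $\Lambda=\xi\ga$, with $\ga$ an invertible $R$-ideal, defines a Drinfeld $R$-module $\phi$ by $e_\Lambda(az)=\phi_a(e_\Lambda(z))$. Here $\phi_a$ has degree $\deg a$ in $\tau$. We use the following results of Hayes \cite[Corollary 7.4, Theorems 8.5 and 8.10]{Hayes}. See \cite[\S2]{DGVI} for the normalized form, and recall that $\infty_1$ has degree 1.
\begin{itemize}
\item[(H1)] The factor $\xi\in{\bf C}_\infty^\times$ can be chosen so that the coefficients of every $\phi_a$, $0\neq a\in R$, lie in $H_R$ and are integral over $R$, with leading coefficient in $\F_q^\times$. We then call $\Lambda$ \emph{normalized}.
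\item[(H2)] The conjugate of this module by $\sigma_\gb$ is isomorphic to the module of $\gb^{-1}\ga$.
\end{itemize}

For $\Lambda$ normalized, the map $x\mapsto e_\Lambda\circ x\circ e_\Lambda^{-1}$ extends $\phi$ to a ring homomorphism from $K$ to the ring $H_R\{\!\{\tau\}\!\}$ of twisted power series. Explicitly, $\phi_{a/b}=\phi_a\phi_b^{-1}$. By (\ref{formal}),
\[ \phi_T=T+G(\Lambda)\tau+\Delta(\Lambda)\tau^2+\cdots. \]
Thus, as in \cite{DGIII} and \cite{DGVI}, (H1) and (H2) give
\begin{equation}\label{galois}
j(\ga)\in H_R,\qquad j(\ga)^{\sigma_\gb}=j(\gb^{-1}\ga).
\end{equation}

\begin{prop}\label{integrality}
Let $\ga$ be an invertible $R$-ideal. Then $j(\ga)$ is integral over $A$. If $w$ is a place of $H_R$ above $\infty_2$, normalized by $|T|_w=q$, then $|j(\ga)|_w=q^q$.
\end{prop}

\begin{proof}
Let $w$ be a place of $\bar K$ not above $\infty_1$. If $\phi$ is normalized, $a,b\in R$ and $|b|_w=1$, then $\phi_{a/b}$ has $w$-integral coefficients, because the constant term of $\phi_b$ is a unit.

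Suppose first that $w$ is not above $\infty_2$ either. Choose $\xi$ so that $\Lambda^\flat=\xi\gp\ga$ is normalized, with module $\phi$, and write $\Lambda=\xi\ga=\Lambda^\flat\oplus\F_q\lambda$. Since $T\gp$ is an ideal of $R$ of degree 2, Lemma \ref{product} applies. Put
\[ \omega=e_{\Lambda^\flat}(\lambda),\qquad t=e_{\Lambda^\flat}(T\lambda). \]
For $c\in\F_q$ we have $(T-c)\lambda\in\gp^{-1}\Lambda-\Lambda$. Also $\eta^2\in\gp^2$. So $\omega$ and all the $t-c\omega$ are nonzero roots of $\phi_{\eta^2}$. The polynomial $\phi_{\eta^2}(z)/z$ has $w$-integral coefficients, and its first and last coefficients are $w$-units. Its roots are therefore $w$-units. By Lemma \ref{product},
\[ \Delta(\Lambda)=\omega^{-q^2}(t-\omega^{1-q}t^q)=-\omega^{1-q-q^2}\prod_{c\in\F_q}(t-c\omega) \]
is a $w$-unit. Since $T=(T\eta)/\eta$ with $T\eta\in R$, the coefficient $G(\Lambda^\flat)$ of $\phi_T$ is $w$-integral. Hence so is $G(\Lambda)=G(\Lambda^\flat)-[1]\omega^{1-q}$, and hence so is $j(\ga)$.

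Now let $w$ lie above $\infty_2$, and take $\Lambda=\xi\ga$ normalized, with module $\phi$. As $1/T$ is a uniformizer of the local ring $R_\gp$, the series
\[ \phi_{1/T}=T^{-1}+b_1\tau+b_2\tau^2+\cdots \]
is $w$-integral. Since $\eta T^r\in R_\gp^\times$, the reduction of $\phi_\eta$ is an invertible series times the $r$th power of the reduction of $\phi_{1/T}$. The reduction of $\phi_\eta$ is a polynomial of degree $r$ in $\tau$, so it is not divisible by $\tau^{r+1}$. This forces $|b_1|_w=1$. From $\phi_{1/T}\phi_T=1$ we find
\[ G=-b_1T^{q+1},\qquad\Delta=-T(b_1G^q+b_2T^{q^2}). \]
Hence $|G|_w=q^{q+1}$, $|\Delta|_w=q^{q^2+q+1}$ and $|j(\ga)|_w=q^q$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We first prove generation over $K$. Let $V$ be a subgroup of $\Cl_R$, and consider the sums
\[ \sum_{[\mathfrak v]\in V}j(\mathfrak v\ga),\qquad [\ga]\in\Cl_R/V. \]
By (\ref{galois}) they lie in the fixed field of $V$ and are permuted transitively by $\Cl_R/V$. By Corollary \ref{degrees}(1), exactly one coset gives a sum of degree greater than $\kappa(g+2)$. That sum has trivial stabilizer in $\Cl_R/V$, and therefore so do its conjugates. So each sum generates the fixed field of $V$ over $K$.

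Taking $V=1$ shows that $K(j(\ga))=H_R$ and that $j$ is injective on $\Cl_R$. By Theorem \ref{values}, $\jq(f)$ is then a $Z$-orbit with $r$ elements, and
\[ \Tr(\jq(f))=\Tr(C_f),\qquad\Nm(\jq(f))=\Nm(C_f). \]
Its elements are integral by Proposition \ref{integrality}. Taking $V=Z$ gives $K(\Tr(C_f))=H_\OO$.

By (\ref{galois}), $\Nm(C)\in H_\OO$ and $\Nm(C)^{\sigma_B}=\Nm(BC)$ for $B,C\in\Cl_\OO$. Assume (a) or (b). The group matrix $(\deg\Nm(B^{-1}C))_{B,C}$ has eigenvalues $\sum_C\chi(C)\deg\Nm(C)$. For $\chi\neq1$ these are positive by (\ref{fourier}) and Theorem \ref{positive}, and for $\chi=1$ positivity is clear. So the matrix is invertible. If $\prod\Nm(C)^{m_C}=1$, then applying each $\sigma_B$ and taking degrees shows that all $m_C$ vanish. Thus the $\Nm(C)$ are multiplicatively independent. In particular they are distinct, and $K(\Nm(C_f))=H_\OO$.

Assume (c). We may suppose $g\geq1$, since otherwise $H_\OO=K$. In a nontrivial class every reduced ideal has $d(\gb)\leq g$, and $\kappa(d)/d$ increases with $d$. So Lemma \ref{reduced} gives
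\[ \sum_\gb\kappa(d(\gb))\leq\frac rg\,\kappa(g)\leq q\kappa(g)<\kappa(g+1). \]
The trivial class contains $\OO$, which alone contributes $\kappa(g+1)$. By Corollary \ref{degrees}(2), $\Nm(1)$ has trivial stabilizer, and again $K(\Nm(C_f))=H_\OO$.

It remains to replace $K$ by $k$. Let $\alpha$ be one of $j(\ga)$, $\Tr(C_f)$, $\Nm(C_f)$, and suppose that $K\not\subset k(\alpha)$. Then the conjugation of $K$ extends to an automorphism of $K(\alpha)$ fixing $\alpha$. So $\alpha$ has the same absolute values at the places above $\infty_1$ as at those above $\infty_2$. By Proposition \ref{integrality} the latter are at most $q^q$, $q^q$ and $q^{rq}$ respectively. But by Corollary \ref{degrees}(1), some conjugate of $\alpha$ over $K$ has absolute value in $k_\infty$ at least $q^{q^2}$, $q^{\kappa(g+2)}$ and $q^{rq^2}$ respectively. This contradiction shows that $k(\alpha)=K(\alpha)$.
\end{proof}

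\begin{note}\label{unitnote}
If $f$ is a quadratic unit, then $\OO=A[f]$ and $|\deg f|=g+1$. So $r\leq g+1$, and condition (c) holds. The field generated is $H_{A[f]}$, which may be larger than $H_{\OO_K}$ even when $f$ is fundamental.

For example, let the characteristic be at least 5, and let $f^2-(T^3+2)f+1=0$ with $|f|>1$. The discriminant of $f$ is $T^3(T^3+4)$, so $\OO_K$ has genus 1 and $A[f]=A+T\OO_K$. The regulator of $\OO_K$ divides $\deg f=3$, and it is at least 2 by Lemma \ref{reduced}. Hence $f$ is a fundamental unit of $\OO_K$. The two orders then have the same units, and $T$ ramifies in $K$, so their class numbers differ by the factor $q$. Thus $K(\Nm(\jq(f)))$ has degree $q$ over $H_{\OO_K}$.
\end{note}

\section{Finiteness}\label{sec5}

We finish by showing that the quadratic irrationals are the only ones at which $\jq$ is finite. Let $f\in k_\infty-k$ be arbitrary, keep the notation of \S\ref{sec1}, and put
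\[ s_n=\omega_{n-1}/\omega_n,\qquad y_n=G_n\omega_n^{q-1}\qquad(n\geq2). \]
By Proposition \ref{degprop}, $j_n=y_n^{q+1}/s_n$.

\begin{lemm}\label{dynamics}
For $n\geq3$,
\begin{equation}\label{Phi}
y_{n-1}=y_ns_n^{q-1}-[1],\qquad s_{n-1}-y_{n-1}=\big((s_n-y_n)s_n^{q-1}\big)^q.
\end{equation}
Consequently $y=y_{n-1}$ satisfies
\begin{equation}\label{yeq}
\frac{y^{q+1}}{j_{n-1}}-y=\frac{(y+[1])^{q+1}}{j_n}-(y+[1])^q.
\end{equation}
\end{lemm}

\begin{proof}
From $e_{n-1}=(1-\omega_{n-1}^{1-q}\tau)e_n$ we get $G_{n-1}=G_n-[1]\omega_{n-1}^{1-q}$, which is the first relation. Let $\psi_n$ be the polynomial attached to $\Lambda_n$ by Lemma \ref{product}. Its leading coefficient is $(s_n-y_n)\omega_n^{1-q^2}$. Expressing $e_{n-1}(Tz)$ through $e_{n+1}(z)$ in two ways gives
\[ \psi_{n-1}\,(1-\omega_n^{1-q}\tau)=(1-\omega_{n-1}^{1-q}\tau)\,\psi_n. \]
Comparing the coefficients of $\tau^3$ gives the second relation. For (\ref{yeq}), substitute $s_{n-1}=y^{q+1}/j_{n-1}$, $y_ns_n^{q-1}=y+[1]$ and $s_n^{q^2}=(y+[1])^{q+1}/j_n$ in that relation.
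\end{proof}

\begin{theo}\label{lagrange}
Let $f\in k_\infty-k$. Then $\jq(f)$ is finite if and only if $f$ is quadratic over $k$.
\end{theo}

\begin{proof}
One direction is due to Demangos and Gendron \cite{DGII}, and also follows from Theorem \ref{values}. Suppose that $\jq(f)$ is finite. If the $d_i$ were unbounded, then by (\ref{degj}) each degree $q^{m+2}$ would be taken by infinitely many $j_n$, and so by a limit point. Hence $d_i\leq d$ for some $d$. By Proposition \ref{degprop}, the $j_n$, $s_n$ and $y_n$ then stay in a compact subset of $k_\infty^\times$.

\emph{Step 1: $(s_n)$ is asymptotically periodic.} Pass to limits along subsequences in (\ref{yeq}). Every limit point of $(y_n)$ satisfies that equation with $j_{n-1},j_n$ replaced by elements $j^-,j^+$ of $\jq(f)$. The equation is nontrivial, because the coefficient of $y^q$ is $[1]/j^+-1$ and $\deg j^+\geq q^2$. So the set $\Omega$ of limit points of $(y_n,s_n)$ is finite.

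By (\ref{Phi}) we have $(y_{n-1},s_{n-1})=\Phi(y_n,s_n)$ for a polynomial map $\Phi$. Compactness gives $\Phi(\Omega)=\Omega$, so some iterate $\Phi^r$, $r\geq1$, is the identity on $\Omega$. It follows that
\begin{equation}\label{asym}
s_{n+r}-s_n\longrightarrow0.
\end{equation}
By (\ref{degomega}), $\deg s_n<0$ exactly when $n-1$ is one of the $D_i$. Hence there is $\ell$ with $D_{i+\ell}=D_i+r$ for all large $i$.

\emph{Step 2: so are the ratios of successive denominators.} For $n=D_{i+1}$ put $\tilde Q_i=\lambda_n\in\F_q^\times Q_i$ and $v_i=\tilde Q_i/\omega_n$. Then $|v_i|=1$. Iterating the first identity of Lemma \ref{product}, and using that $e_M(z)\to z$ as $M\to\infty$, we get
\[ 1=\omega_n^{-1}e_{n+1}(\omega_nv_i)=\lim_{M\to\infty}(1-t_{i,1}\tau)\cdots(1-t_{i,M}\tau)(v_i), \]
where
\[ t_{i,h}=(\omega_n/\omega_{n+h})^{q-1}=(s_{n+1}\cdots s_{n+h})^{q-1}. \]
By (\ref{degomega}), $\deg\omega_n<n$ and $\deg\omega_{n+h}\geq\max\{n,n+h-d\}$. So $|t_{i,h}|<1$, and $t_{i,h}\to0$ as $h\to\infty$, uniformly in $i$. Each factor $1-t_{i,h}\tau$ is an isometry of the closed unit ball. Therefore
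\[ |v_{i+\ell}-v_i|\leq\sup_h|t_{i+\ell,h}-t_{i,h}|, \]
and this tends to 0 by (\ref{asym}). Consequently the bounded sequence
\[ \beta_i=\frac{\tilde Q_i}{\tilde Q_{i-1}}=\frac{v_i}{v_{i-1}}\prod_{D_i<n\leq D_{i+1}}s_n^{-1} \]
satisfies $\beta_{i+\ell}-\beta_i\to0$.

\emph{Step 3: $f$ is quadratic.} The recursion for the convergents takes the form
\[ \tilde Q_i=\tilde a_i\tilde Q_{i-1}+\tilde b_i\tilde Q_{i-2},\qquad\tilde a_i\in A,\quad\tilde b_i\in\F_q^\times. \]
Here $\tilde a_i$ is the polynomial part of $\beta_i$, and $\tilde b_i=(\beta_i-\tilde a_i)\beta_{i-1}$. Both sequences take values in discrete sets, so by Step 2 both are eventually periodic with period $\ell$.

Let $z_i$ be the fractional part of $\tilde Q_if$. The $z_i$ satisfy the same recursion and tend to 0, whereas $|\tilde Q_i|\to\infty$. So the solutions tending to 0 form a line, and there is $\alpha\in k_\infty$ with $0<|\alpha|<1$ and $z_{i+\ell}=\alpha z_i$ for all large $i$. Any two consecutive $z_i$ form a basis of $A+Af$. Hence $\alpha(A+Af)=A+Af$. Writing $\alpha=a+bf$ with $a,b\in A$, we have $b\neq0$, and the relation $\alpha f\in A+Af$ is a quadratic equation for $f$.
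\end{proof}

\end{document}
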